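\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\bx}{\mathbf x}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Supp}{\mathcal S}
\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\Char}{\operatorname{Char}}

\title[Inversion theorems in arbitrary characteristic and codimension]{Inversion theorems for Newton-Puiseux series in arbitrary characteristic and codimension}
\author{Claude}
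\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Halphen-Stolz theorem describes how the essential exponents of a Newton-Puiseux series, and their coefficients, change when the dependent and the independent variable are exchanged. Garc\'{\i}a Barroso, Gonz\'alez P\'erez and Popescu-Pampu extended it to several variables, in characteristic zero and for series equal to a power of the exchanged variable times a unit. We remove both restrictions, and we allow any number of dependent and of exchanged variables. In positive characteristic the roots are Hahn series and their essential terms are defined by best approximations. The two integers of the classical formula are then replaced by two Herbrand functions and their residual polynomials. Neither tameness nor separability is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A plane branch in characteristic zero, different from the coordinate axes, may be described by a Newton-Puiseux series $y=\psi(x)$ or by a Newton-Puiseux series $x=\xi(y)$. If $ax^{m/n}$ is the initial term of $\psi$, let us rewrite the monomials of $\xi$ by means of the relation $y=ax^{m/n}$. The two series become:
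\[
\psi=ax^{m/n}\Big(1+\sum_{\delta>0}c_\delta x^\delta\Big),\qquad
\xi=x\Big(1+\sum_{\delta>0}c'_\delta x^\delta\Big).
\]
A term of one of these sums is \emph{essential} if its exponent lies outside the group generated by $1$, $m/n$ and the earlier exponents. Halphen \cite{H76} stated, and Stolz \cite{S79} proved, that both sums have the same essential exponents and that, for each of them:
\begin{equation}\label{classical}
c'_\delta/n=-\,c_\delta/m .
\end{equation}
The assertion about exponents was proved again by Abhyankar \cite{A67} and Zariski \cite{Z68}, and Lipman \cite{L65} obtained a version of it for quasi-ordinary series.

Garc\'{\i}a Barroso, Gonz\'alez P\'erez and Popescu-Pampu brought the full theorem back to light and extended it to series $\psi(x_1,\dots,x_h)$ in \cite[Theorem 5.20, Corollary 5.21]{GGP17}. Theirs is the most general version known to us. It assumes that the characteristic is zero, that there is a single dependent variable, and that $\psi$ is \emph{$x_1$-dominating}, that is, the product of a power of $x_1$ by a unit.

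The roots of a general equation are not of this form. In characteristic zero they are series supported in cones, which depend on an ordering of the exponents (see \cite{M95, AACI}). In characteristic $p$ their exponents may have unbounded denominators, already for plane branches \cite{A56}. Such branches are usually studied by other means \cite{C80}. In particular, the generators of their semigroups satisfy an inversion formula in every characteristic \cite[Section 3]{GP15}. That formula does not concern the terms of the roots, and the characteristic exponents of a root may differ from those of the branch even when the root has bounded denominators \cite[Section 17]{GGP25}.

\medskip
\emph{Our purpose is to prove an inversion theorem, for exponents and for coefficients, which needs none of the three assumptions above.} It is Theorem \ref{main}, and we derive from it two explicit formulae.
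\medskip

The first one (Theorem \ref{wild}) concerns hypersurfaces of any dimension, in any characteristic. We define essential terms through best approximations, which gives back the usual notion in characteristic zero. A parametrization $x_1=X(t)$, $\psi=Y(t)$ provides piecewise linear bijections $\varphi_X,\varphi_Y$ and additive polynomials $R_{X,r},R_{Y,r}$. The sets of essential coefficients of $\psi$ and $\xi$ then satisfy:
\[
R_{X,r}^{-1}\big(\Ess_{\varphi_X(r)}(\xi)\big)=-R_{Y,r}^{-1}\big(\Ess_{\varphi_Y(r)}(\psi)\big)\quad\text{for all }r>0.
\]
The same formula holds for the differences between conjugate roots. For a plane branch in characteristic zero both bijections are the identity and the polynomials are the multiplications by $n$ and $m$, so that one recovers \eqref{classical}.

The second one (Theorem \ref{tame}) holds in characteristic zero, and more generally for tame series. It keeps the definition of essential exponents by supports, and it allows one to exchange several variables at once, in any codimension.

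Examples \ref{chevalley}, \ref{needed} and \ref{codimtwo} show that the simpler statements which one might expect in characteristic $p$ are false.

The proofs involve no computation of reciprocal series. An approximation of the point $(X(t),Y(t))$ which keeps its first coordinate has the form $(X(t),Y(t'))$. An automorphism sending $t'$ to $t$ turns it into an approximation which keeps the second coordinate.

\medskip
Section \ref{sec:ess} introduces the essential terms. Section \ref{sec:calc} constructs the automorphisms just mentioned and the inverse series. The inversion theorem is proved in Section \ref{sec:main}. It is applied to hypersurfaces in Section \ref{sec:wild} and to tame series in Section \ref{sec:tame}.

\section{Hahn series and their essential terms}\label{sec:ess}

In this section we fix our notation for series. We then define essential terms without reference to supports, and we compare this definition with the usual one.
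\medskip

Let $\K$ be an algebraically closed field of characteristic $p\geq 0$. Fix any total order on $\Gamma:=\Q^h$ compatible with addition. Let $\HH$ be the field of {\bf Hahn series} $w=\sum_{q\in\Gamma}[w]_q\,\bx^q$ in the variables $\bx=(x_1,\dots,x_h)$, whose coefficients lie in $\K$ and whose support $\Supp(w)$ is well-ordered. If $w\neq0$, its {\bf order} is $v(w):=\min\Supp(w)$ and its {\bf initial term} is $\ini(w):=[w]_{v(w)}\bx^{v(w)}$. We set $v(0)=\infty$, and $vL$ denotes the value group of a subfield $L$. A {\bf Newton-Puiseux series} is a Hahn series whose exponents have bounded denominators.

A tuple of series is regarded as a series with vector coefficients. This defines its support, order and initial term. Tuples are multiplied and divided componentwise, and $w'\sim w$ means that $v(1-w'/w)>0$. In an expression $c\,\bx^r+\cdots$, the dots stand for terms of order greater than $r$, and \emph{$c$ is allowed to vanish}.

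A family of series is {\bf summable} if the union of the supports is well-ordered and each exponent occurs in finitely many members. We use the following classical facts (see \cite{ML39}, \cite{N49} and \cite[Chapter 3]{ADH}):
\begin{itemize}
\item The field $\HH$ is algebraically closed.
\item A field of Hahn series with exponents in a subgroup of $\Gamma$ is \emph{spherically complete}: every chain of balls $\{w: v(w-w_0)\geq\gamma\}$ in it has a common point. It is also \emph{henselian}: its valuation extends uniquely to each algebraic extension.
\item (\emph{Neumann's lemma}.) If $W\subset\Gamma$ and $S\subset\Gamma_{>0}$ are well-ordered, then the sums $\gamma+\gamma_1+\dots+\gamma_k$, with $\gamma\in W$, $k\geq0$ and $\gamma_i\in S$, form a well-ordered set. Each element of this set has finitely many such expressions.
\end{itemize}

We fix the number $s\in\{1,\dots,h\}$ of variables to be exchanged, and we write:
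\[
x=(x_1,\dots,x_s),\qquad \bar x=(x_{s+1},\dots,x_h),\qquad \bar\Gamma=0\times\Q^{h-s}.
\]
The next definition describes the tuples which can take the place of $x$:

\begin{definition}\label{frame}
A {\bf frame} is a tuple $u\in(\HH^*)^s$ such that $v(u_1),\dots,v(u_s)$ are linearly independent modulo $\bar\Gamma$. A formal sum
\[
A=\sum_{m\in\Z^s,\ q\in\Q^{h-s}}a_{m,q}\,T^m\bar x^q,\qquad a_{m,q}\in\K,
\]
is {\bf admissible} for $u$ if the orders $v(u^m\bar x^q)$ with $a_{m,q}\neq0$ form a well-ordered set. We denote by $F_u$ the set of the resulting series $A(u)\in\HH$. We denote by $K_u\subset F_u$ the set of those for which $A$ involves only exponents $q\in\Z^{h-s}$.
\end{definition}

By Neumann's lemma, $A(u)$ is well defined (compare \cite[Section 3]{X05}). The map $A\mapsto A(u)$ embeds a field of Hahn series into $\HH$, and it preserves orders and sums of summable families. Hence $K_u$ and $F_u$ are spherically complete and henselian fields. If $u'\sim u$ and $A\neq0$, then $A(u')\sim A(u)$.

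When all the $v(x_i)$ are positive, $K_x$ contains $\K[[x_1,\dots,x_h]]$. The series algebraic over $K_x$ then include all the roots of all non-zero polynomials over this ring.

\begin{definition}\label{defess}
Let $u$ be a frame and $w$ a tuple of non-zero series algebraic over $K_u$. An {\bf approximation} of $w$ relative to $u$ is a tuple $w'\sim w$ algebraic over $K_u$. Its {\bf degree} is $[K_u(w'):K_u]$, its {\bf error} is $1-w'/w$, and its {\bf precision} is the order of its error. It is a {\bf best approximation} if every approximation of greater precision has greater degree. For $\delta\in\Gamma_{>0}$, set:
\begin{align*}
\Ess_\delta(w|u)&:=\{[1-w'/w]_\delta : w' \text{ is a best approximation of precision }\delta\},\\
\Char_\delta(w|u)&:=\{[1-w'/w]_\delta : w' \text{ is conjugate to $w$ over $K_u$, of precision}\geq\delta\}.
\end{align*}
We call $\delta$ an {\bf essential exponent} if $\Ess_\delta(w|u)\neq\emptyset$, and a {\bf characteristic exponent} if $\Char_\delta(w|u)\neq\{0\}$. The {\bf essential terms} are the $c\,\bx^\delta$ with $c\in\Ess_\delta(w|u)$.
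\end{definition}

These exponents are counted from the initial term, as in the introduction. There are finitely many essential ones. Indeed, a best approximation $w'\neq w$ has smaller degree than $w$, and its degree determines its precision.

The following proposition applies in particular to all Newton-Puiseux series in characteristic zero:

\begin{proposition}\label{compare}
Assume that $w$ has support in $\frac1n\Z^h$, where $n\neq0$ in $\K$. Write $(w_j/\ini w_j)_j=\sum_{\delta\in S}c_\delta\bx^\delta$ with non-zero vectors $c_\delta$. Define:
\[
M_0:=\Z^h+\sum_j\Z\,v(w_j),\qquad \delta_i:=\min(S\setminus M_{i-1}),\qquad M_i:=M_{i-1}+\Z\delta_i,
\]
stopping at the first $d$ for which $S\subset M_d$. Then the essential terms of $w$ relative to $x$ are exactly $c_{\delta_1}\bx^{\delta_1},\dots,c_{\delta_d}\bx^{\delta_d}$.
\end{proposition}

\begin{proof}
Set $N_i=[M_i:\Z^h]$. A tuple with support in $M_i$ has degree at most $N_i$ over $K_x$.

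The group $M_i/\Z^h$ has $N_i$ characters with values in $\K^*$. Each one extends to a character $\chi$ of $\Gamma/\Z^h$, which acts on $\HH$ by the $K_x$-automorphism $\bx^q\mapsto\chi(q)\bx^q$. Suppose that $w'$ is an approximation such that $\delta_1,\dots,\delta_i$ occur in $(w'_j/\ini w_j)_j$. Then its $N_i$ images are distinct, so its degree is at least $N_i$. In particular, all approximations have degree at least $N_0$, and $w$ has degree $N_d$.

Consider now an approximation $w'$ whose degree lies in $[N_{i-1},N_i)$ and whose precision is at least $\delta_i$. The exponents $\delta_1,\dots,\delta_{i-1}$ occur in $(w'_j/\ini w_j)_j$, so $\delta_i$ does not. Hence the error of $w'$ has initial term $c_{\delta_i}\bx^{\delta_i}$. Such a $w'$ exists with degree $N_{i-1}$: it is obtained by deleting from $\sum c_\delta\bx^\delta$ all terms of order at least $\delta_i$. Therefore best approximations with degree in $[N_{i-1},N_i)$ exist, and all their errors have initial term $c_{\delta_i}\bx^{\delta_i}$.
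\end{proof}

For a single series of order $\lambda$, the sequence $(\lambda,\lambda+\delta_1,\dots,\lambda+\delta_d)$ is the essential sequence relative to $\Z^h$ of \cite[Definition 5.5]{GGP17}. That definition cannot be kept in general:

\begin{example}\label{chevalley}
Let $p>0$ and consider the branch $x^p=y(1-x^{p-1})$. Its root $\psi=x^p/(1-x^{p-1})$ has integral exponents, so $d=0$. The equation may also be written $x^{-p}-x^{-1}=y^{-1}$. As in the example of Chevalley and Abhyankar \cite{A56}, it has the root $\xi=\big(\sum_{j\geq1}y^{-1/p^j}\big)^{-1}$. The denominators of $\xi$ are unbounded, so the procedure of Proposition \ref{compare}, applied to its support, never stops.
\end{example}

\begin{remark}
For a single series, best approximations go back to the distinguished pairs of Popescu and Zaharescu \cite{PZ95}. Aghigh and Khanduja \cite{AK02} showed that an element generating a defectless extension of a henselian field has a complete distinguished chain $w=\theta_0,\theta_1,\dots,\theta_k$. This applies over $K_u$, by Lemma \ref{degree} below. Our essential exponents are the positive ones among the $v(\theta_{i-1}-\theta_i)-v(w)$. The proofs will not use this description.
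\end{remark}

\section{A calculus for changes of independent variables}\label{sec:calc}

In this section we show that finite extensions of $K_u$ and $F_u$ are stable under substitution. We deduce that two frames with the same initial terms differ by an automorphism, which allows us to define inverse series.
\medskip

The first lemma is a standard property of spherically complete fields:

\begin{lemma}\label{degree}
Let $\K\subset E\subset L\subset\HH$ be fields, with $E$ spherically complete. Then $[L:E]$ is finite if and only if $[vL:vE]$ is finite. In this case, any elements $b_1,\dots,b_e\in L$ whose orders represent $vL/vE$ form a basis of $L$ over $E$.
\end{lemma}

\begin{proof}
If the $v(b_j)$ are distinct modulo $vE$, then $v(\sum a_jb_j)=\min v(a_jb_j)$ for all $a_j\in E$. Thus $[L:E]\geq[vL:vE]$.

Assume that the index is finite and set $V=\bigoplus Eb_j$. Its balls are products of balls, so $V$ is spherically complete. If $w\in L\setminus V$, the balls $\{w''\in V: v(w-w'')\geq v(w-w')\}$, for $w'\in V$, form a chain. A common point $w_0$ of them maximizes $v(w-w_0)$ on $V$. But $\ini(w-w_0)$ is the initial term of an element of $V$, which is a contradiction.
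\end{proof}

\begin{lemma}\label{closed}
Let the letter $E$ stand either for $K$ or for $F$. Let $u$ be a frame, $L\subset\HH$ a finite extension of $E_u$, and $w\in L^s$ a frame.
\begin{enumerate}
\item The field $L$ contains $E_w$ and is finite over it.
\item Let $\sigma:L\to\HH$ be a field embedding which preserves $v$ and satisfies $\sigma(A(u))=A(\sigma u)$ for all $A(u)\in E_u$. Then $\sigma(A(w))=A(\sigma w)$ for all $A(w)\in E_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $b_1=1,b_2,\dots,b_e$ of $L$ over $E_u$ as in Lemma \ref{degree}. Since $e\,vL\subset vE_u$, we may write:
\begin{equation}\label{relations}
w_i^e=\mu_i(1+\epsilon_i),\qquad \epsilon_ib_j=\sum_kf_{ijk}\,b_k .
\end{equation}
Here $\mu_i\in E_u$ is a constant times a monomial in $u,\bar x$, the element $\epsilon_i\in L$ has positive order, and $f_{ijk}\in E_u$.

Let $A(w)\in E_w$. Split $A$ according to the classes of its exponents $m$ modulo $e\Z^s$, and factor a monomial in $T$ out of each part. This reduces us to the case $A=\sum a_{m,q}T^{em}\bar x^q$. The binomial formula then gives:
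\[
A(w)=\sum_{\alpha\in\N^s}g_\alpha\,\epsilon^\alpha,\qquad\text{where } g_\alpha:=\sum_{m,q}a_{m,q}\binom m\alpha\mu^m\bar x^q\in E_u .
\]
For $g\in E_u$, let $\Supp_u(g)$ be the set of orders of the monomials in $u,\bar x$ which occur in $g$. All the $\Supp_u(g_\alpha)$ lie in one well-ordered set, because $A$ is admissible. The set
\[
S:=\bigcup_{i,j,k}\big(\Supp_u(f_{ijk})+v(b_k)-v(b_j)\big)
\]
is well-ordered. Its elements are positive, as $v(f_{ijk}b_k)\geq v(\epsilon_ib_j)>v(b_j)$.

Write $\epsilon^\alpha=\sum_kc_{\alpha k}b_k$ with $c_{\alpha k}\in E_u$. By induction on $|\alpha|$, every element of $\Supp_u(c_{\alpha k})+v(b_k)$ is a sum of $|\alpha|$ elements of $S$. By Neumann's lemma, $(g_\alpha c_{\alpha k})_\alpha$ is then a summable family of series in $u,\bar x$. If $G_k(u)\in E_u$ denotes its sum, we obtain:
\[
A(w)=\sum_kG_k(u)\,b_k\in L .
\]
Thus $E_w\subset L$. Since $w$ is a frame, $vE_w$ has finite index in $vL$, and (1) follows from Lemma \ref{degree}.

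For (2), apply $\sigma$ to the finitely many relations \eqref{relations}. The same computation gives $A(\sigma w)=\sum_kG_k(\sigma u)\,\sigma b_k$, with the same formal sums $G_k$. The right-hand side is $\sigma(A(w))$.
\end{proof}

\begin{corollary}\label{symmetric}
If the frame $w$ is algebraic over $E_u$, then $E_u(w)=E_w(u)$, and this field is finite over $E_w$.
\end{corollary}

\begin{proof}
By Lemma \ref{closed} (1), $E_w(u)$ is contained in $E_u(w)$ and is finite over $E_w$. Exchanging $u$ and $w$ gives the opposite inclusion.
\end{proof}

Let $\Omega$ be the algebraic closure of $F_x$ in $\HH$. By Corollary \ref{symmetric}, it is also the algebraic closure of $F_u$, for every frame $u\in\Omega^s$.

\begin{definition}
A {\bf displacement} is an automorphism $\sigma$ of $\Omega$ such that:
\begin{itemize}
\item $\sigma a\sim a$ for every $a\in\Omega^*$;
\item $\sigma(A(w))=A(\sigma w)$ for every frame $w\in\Omega^s$ and every $A$ admissible for $w$.
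\end{itemize}
\end{definition}

\begin{proposition}\label{move}
If $u\sim u'$ are frames in $\Omega^s$, then some displacement sends $u$ to $u'$.
\end{proposition}

\begin{proof}
Extend the isomorphism $F_u\to F_{u'}$, $A(u)\mapsto A(u')$, to an automorphism $\sigma_0$ of $\Omega$. It preserves $v$, since $F_u$ is henselian. The homomorphism $\Omega^*\to\K^*$, $a\mapsto\ini(\sigma_0a)/\ini(a)$, is trivial on $F_u^*$ and on the elements of order $0$. It is therefore of the form $\chi\circ v$, for a character $\chi$ of $\Gamma/vF_u$.

Extend $m\mapsto u^m$ to a homomorphism $\Q^s\to\Omega^*$. The orders of the $u^m$ with $m\in[0,1)^s$ represent $\Gamma/vF_u$. These elements are thus a basis of the extension of $F_u$ which they generate. Consequently $u^m\mapsto\chi(v(u^m))^{-1}u^m$ defines an $F_u$-automorphism of this extension. Extend it to an automorphism $\tau$ of $\Omega$. The character attached to $\tau$ as above is $\chi^{-1}$.

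Hence $\sigma:=\sigma_0\tau$ preserves all initial terms and sends $A(u)$ to $A(u')$. By Lemma \ref{closed} (2), it is a displacement.
\end{proof}

\emph{From now on we fix tuples $\psi\in(\HH^*)^s$ and $\zeta\in(\HH^*)^l$, with $l\geq0$, which are algebraic over $K_x$, and we assume that $\psi$ is a frame.} They describe a variety of dimension $h$ and codimension $s+l$. The coordinates $\psi$ will be exchanged with $x$, while the coordinates $\zeta$ will remain dependent.

\begin{definition}
A {\bf parameter} is a frame $t\in\Omega^s$ such that $F_t$ contains the components of $x,\psi,\zeta$. We then write $x=X(t)$, $\psi=Y(t)$ and $\zeta=Z(t)$.
\end{definition}

Parameters always exist. Indeed, let $L=F_x(\psi,\zeta)$. The group $vL/\bar\Gamma$ is free of rank $s$. If the orders of the components of $t\in L^s$ form a basis of it, then $F_t=L$ by Lemmas \ref{closed} and \ref{degree}. For Newton-Puiseux series with common denominator $n$, one may simply take $t_i=x_i^{1/n}$.

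Set $y_i:=\ini(\psi_i)$, and choose compatible rational powers of the coefficients of these terms. Every monomial in $\bx$ is then a constant times a monomial in $y,\bar x$. This identifies $\HH$ with a field of Hahn series in the variables $y,\bar x$. The order of their exponents is always the one transported by this identification.

\begin{definition}\label{definv}
An {\bf inverse} of $(\psi,\zeta)$ is a pair $(\xi,\omega)=(\sigma x,\sigma\zeta)$, where $\sigma$ is a displacement such that $\sigma\psi=y$.
\end{definition}

By Proposition \ref{move}, inverses exist, and they are exactly the pairs:
\begin{equation}\label{concrete}
(\xi,\omega)=(X(u),Z(u)),\quad\text{where } u\in\Omega^s,\ u\sim t,\ Y(u)=y .
\end{equation}
Suppose that $f(x,\psi,\zeta,\bar x)=0$, where $f$ is a polynomial, or a formal power series if all the arguments have positive order. Then $f(X,Y,Z,\bar x)=0$, and therefore $f(\xi,y,\omega,\bar x)=0$. So an inverse solves the same equations, with $y,\bar x$ as independent variables.

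A displacement with $\sigma\psi=y$ maps $K_\psi$ onto $K_y$ and preserves initial terms. Hence:
\begin{equation}\label{transport}
\Ess_\delta(\xi,\omega|y)=\Ess_\delta(x,\zeta|\psi),\qquad
\Char_\delta(\xi,\omega|y)=\Char_\delta(x,\zeta|\psi).
\end{equation}

\begin{remark}\label{necessary}
The assumption that $\psi$ is a frame is needed for the problem to make sense, because the variables of a field of Hahn series have independent orders. For $s=1$ it only says that $x_1$ occurs in $\ini(\psi)$.

If $x_1$ occurs anywhere in $\psi$, this can be achieved by a translation. Indeed, $\psi$ is then transcendental over the field $K_0$ of series in $\bar x$ with integral exponents. The group $vK_0(\psi)\subset vK_x(\psi)$ is finitely generated, so by Lemma \ref{degree} it is not contained in $\bar\Gamma$. Thus $v(P(\psi))\notin\bar\Gamma$ for some non-zero polynomial $P$ over $K_0$. For one of the roots $\psi_0(\bar x)$ of $P$, the series $\psi-\psi_0$ is a frame.
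\end{remark}

\section{The inversion theorem}\label{sec:main}

In this section we prove the general theorem. The errors on the exchanged coordinates are measured on a fixed parameter $t$. The next two sections translate the result back to the coordinates.

\begin{lemma}\label{linear}
Let $A(t)\in F_t^*$, and let $m\in\Z^s$ be the exponent of $T$ in the monomial of least order of $A$. If $t'\sim t$ and $1-t''/t'=b\,\bx^r+\cdots$, with $r>0$ and $b\in\K^s$, then:
\[
1-A(t'')/A(t')=(m\cdot b)\,\bx^r+\cdots .
\]
\end{lemma}

\begin{proof}
One has:
\begin{equation}\label{difference}
A(t')-A(t'')=\sum_{k,q}a_{k,q}\,(t')^k\bar x^q\big(1-(t''/t')^k\big),
\end{equation}
and $1-(t''/t')^k=(k\cdot b)\bx^r+\cdots$. Only the monomial of least order can contribute in order $v(A(t))+r$.
\end{proof}

\begin{definition}
An {\bf $x$-perturbation} is a pair $(t',\zeta')\sim(t,\zeta)$ in $\Omega^{s+l}$ such that $L:=K_x(Y(t'),\zeta')$ is finite over $K_x$. Its {\bf lattice} is $vL$, its {\bf degree} is $[L:K_x]$, and its {\bf error} is $(1-t'/t,\,1-\zeta'/\zeta)$. Precision and best perturbations are defined as in Definition \ref{defess}. The perturbation is {\bf conjugate} if $(Y(t'),\zeta')$ is conjugate to $(\psi,\zeta)$ over $K_x$.

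The {\bf $\psi$-perturbations} are defined in the same way, after exchanging $x$ with $\psi$ and $X$ with $Y$.
\end{definition}

We call {\bf initial error} the initial term of the error. Let $C$ be the $l\times s$ matrix whose $j$-th row is the exponent of $T$ in the monomial of least order of $Z_j$.

\begin{theorem}[{\bf The inversion theorem}]\label{main}
Let $M\subset\Gamma$ be a lattice, let $r>0$, and let $(b,c)\in\K^s\times\K^l$ be non-zero. The following are equivalent:
\begin{enumerate}
\item $(b,c)\,\bx^r$ is the initial error of an $x$-perturbation with lattice $M$;
\item $(-b,\,c-Cb)\,\bx^r$ is the initial error of a $\psi$-perturbation with lattice $M$.
\end{enumerate}
They remain equivalent if both perturbations are required to be best, or if both are required to be conjugate.
\end{theorem}

\begin{proof}
The map $(b,c)\mapsto(-b,c-Cb)$ is an involution, and $x$ and $\psi$ play symmetric roles by Corollary \ref{symmetric}. So it is enough to pass from (1) to (2).

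Let $(t',\zeta')$ be as in (1) and set $\psi'=Y(t')$. By Proposition \ref{move}, there is a displacement $\sigma$ with $\sigma t'=t$. Set $t''=\sigma t$ and $\zeta''=\sigma\zeta'$. Then:
\begin{equation}\label{swap}
\sigma(x,\psi',\zeta')=(X(t''),\psi,\zeta'').
\end{equation}

$\bullet$ \emph{The lattice.} The tuple $\psi'\sim\psi$ is a frame. By Corollary \ref{symmetric}, $K_x(\psi',\zeta')$ equals $K_{\psi'}(x,\zeta')$ and is finite over $K_{\psi'}$. By \eqref{swap}, $\sigma$ maps this extension of $K_{\psi'}$ onto the extension $K_\psi(X(t''),\zeta'')$ of $K_\psi$. Therefore $(t'',\zeta'')$ is a $\psi$-perturbation with lattice $M$.

\medskip
$\bullet$ \emph{The error.} Since $\sigma t'=t$ and $\sigma(Z(t'))=\zeta$, the error of $(t'',\zeta'')$ is the image by $\sigma$ of:
\[
\big(1-t/t',\ 1-\zeta'/Z(t')\big).
\]
We have $t'/t=1-b\bx^r+\cdots$ and $\zeta'/\zeta=1-c\bx^r+\cdots$. Lemma \ref{linear} gives $Z(t')/\zeta=1-Cb\,\bx^r+\cdots$. The displayed pair is thus $(-b,c-Cb)\bx^r+\cdots$, and $\sigma$ does not change its initial term.

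\medskip
$\bullet$ \emph{Best perturbations.} We have shown that the same pairs (lattice, precision) occur for both kinds of perturbations. This includes infinite precision, since $K_x(\psi,\zeta)=K_\psi(x,\zeta)$. By Lemma \ref{degree}, the two degrees attached to $M$ are $[M:vK_x]$ and $[M:vK_\psi]$. Their ratio does not depend on $M$. Hence $(t'',\zeta'')$ is best if $(t',\zeta')$ is.

\medskip
$\bullet$ \emph{Conjugate perturbations.} Let $\rho$ be a $K_x$-embedding of $K_x(\psi,\zeta)$ sending $(\psi,\zeta)$ to $(\psi',\zeta')$. It preserves $v$, since $K_x$ is henselian. By Lemma \ref{closed} (2), $\rho(A(\psi))=A(\psi')$ for all $A(\psi)\in K_\psi$. So $\sigma\rho$ is the identity on $K_\psi$, and it sends $(x,\zeta)$ to $(X(t''),\zeta'')$.
\end{proof}

\section{Applications to hypersurfaces in arbitrary characteristic}\label{sec:wild}

In this section $s=1$ and $l=0$, while $h$ is arbitrary. Thus $x=x_1$, and $\psi$ is any series algebraic over $K_x$ whose initial term involves $x_1$. We first refine Lemma \ref{linear}, whose main term may vanish in characteristic $p$.

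\subsection{Herbrand functions and residual polynomials}

Let $A(t)\in F_t$ be a frame. For each monomial $\mu=a_{m,q}t^m\bar x^q$ occurring in it with $m\neq0$, write:
\[
\ini\big(\mu/A(t)\big)=\alpha_\mu\bx^{\gamma_\mu},\qquad m=k_\mu\pi_\mu,
\]
where $\pi_\mu$ is the largest power of $p$ dividing $m$. If $p=0$, we set $\pi_\mu=1$.

\begin{definition}
The {\bf Herbrand function} and the {\bf residual polynomials} of $A$ are given, for $r>0$, by:
\[
\varphi_A(r):=\min_\mu\,(\gamma_\mu+\pi_\mu r),\qquad
R_{A,r}(b):=\sum_{\gamma_\mu+\pi_\mu r=\varphi_A(r)}k_\mu\,\alpha_\mu\,b^{\pi_\mu}.
\]
\end{definition}

The $\gamma_\mu$ are distinct and non-negative, and they form a well-ordered set. Since $A(t)$ is a frame, one of them, say $\gamma_{\mu_0}$, is zero. Only the powers $\pi_\mu\leq\pi_{\mu_0}$ can contribute to the minimum, each one through at most one monomial. It follows that $R_{A,r}$ is a non-zero additive polynomial, hence surjective on $\K$. It follows also that $\varphi_A$ is an increasing bijection of $\Gamma_{>0}$, with:
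\begin{equation}\label{phiinv}
\varphi_A^{-1}(\delta)=\max_\mu\,(\delta-\gamma_\mu)/\pi_\mu .
\end{equation}

\begin{remark}
These objects come from ramification theory. For a separable extension of fields of Laurent series, they are, up to normalization, the Hasse-Herbrand function and the residual polynomials of the ramification polygon (see \cite{Lu13, PS}). See also Temkin's profile functions \cite{T17}.
\end{remark}

\begin{lemma}\label{lift}
Let $r>0$ and $b\in\K$.
\begin{enumerate}
\item If $t'\sim t$ and $1-t''/t'=b\,\bx^r+\cdots$, then:
\[
1-A(t'')/A(t')=R_{A,r}(b)\,\bx^{\varphi_A(r)}+\cdots .
\]
\item If $w\in\Omega$ and $1-w/A(t)=R_{A,r}(b)\,\bx^{\varphi_A(r)}+\cdots$, then $w=A(t')$ for some $t'\in\Omega$ such that $1-t'/t=b\,\bx^r+\cdots$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Combine \eqref{difference} with the identity $(1-\epsilon)^{k_\mu\pi_\mu}=(1-\epsilon^{\pi_\mu})^{k_\mu}$.

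(2) For $u\sim t$ in $\HH$ with $A(u)\neq w$, set:
\[
r(u):=\varphi_A^{-1}\big(v(1-w/A(u))\big),\qquad B(u):=\{u'\in\HH: v(1-u'/u)\geq r(u)\}.
\]
Let $u_0=t(1-b\bx^r)$. If $A(u_0)=w$, we are done. Otherwise $r(u_0)>r$ by (1), and we look for a solution of $A(t')=w$ in $B(u_0)$.

Suppose that there is none. If $u\in B(u_0)$ and $u'\in B(u)$, then (1) gives $r(u')\geq r(u)$, so $B(u')\subset B(u)$. By spherical completeness and Zorn's lemma, one of the balls $B(u)$ with $u\in B(u_0)$ is minimal. As $R_{A,r(u)}$ is surjective, there is $b'\in\K$ whose image is the initial coefficient of $1-w/A(u)$. By (1), the point $u'=u(1-b'\bx^{r(u)})$ of $B(u)$ satisfies $r(u')>r(u)$. This contradicts minimality.

The solution $t'$ lies in $\Omega$, because $F_{t'}$ is finite over $F_w$ by Lemma \ref{closed}.
\end{proof}

\subsection{The Halphen-Stolz theorem in arbitrary characteristic}

We can now express Theorem \ref{main} in terms of the two series themselves:

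\begin{theorem}\label{wild}
Let $\xi$ be an inverse of $\psi$, and let $x_1=X(t)$, $\psi=Y(t)$ for a parameter $t$. Then, for every $r>0$:
\begin{align}
R_{X,r}^{-1}\big(\Ess_{\varphi_X(r)}(\xi|y)\big)&=-R_{Y,r}^{-1}\big(\Ess_{\varphi_Y(r)}(\psi|x)\big),\label{wildess}\\
R_{X,r}^{-1}\big(\Char_{\varphi_X(r)}(\xi|y)\big)&=-R_{Y,r}^{-1}\big(\Char_{\varphi_Y(r)}(\psi|x)\big).\label{wildchar}
\end{align}
In particular, $\psi$ and $\xi$ have the same number of essential exponents, and $\varphi_X\circ\varphi_Y^{-1}$ maps those of $\psi$ onto those of $\xi$.
\end{theorem}

As $\varphi_X$ and $R_{X,r}$ are surjective, these formulae determine all the sets $\Ess_\delta(\xi|y)$ and $\Char_\delta(\xi|y)$.

\begin{proof}
Set $\delta=\varphi_Y(r)$ and $R=R_{Y,r}$. Lemma \ref{lift}, applied with $b=0$, shows that:
\begin{itemize}
\item[$(*)$] the approximations of $\psi$ of precision greater than $\delta$ are exactly the $Y(t')$, where $t'$ is an $x$-perturbation of precision greater than $r$.
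\end{itemize}
Moreover, $t'$ and $Y(t')$ have the same degree, by definition.

\medskip
$\bullet$ \emph{We claim that $R(b)\in\Ess_\delta(\psi|x)$ if and only if $b\bx^r$ is the initial error of a best $x$-perturbation.}

Let $\psi'$ be a best approximation with initial error $R(b)\bx^\delta$, so that $b\neq0$. By Lemma \ref{lift} (2), $\psi'=Y(t')$ for a perturbation $t'$ with initial error $b\bx^r$. By $(*)$, this perturbation is best.

Conversely, let $t'$ be a best perturbation with initial error $b\bx^r$. The error of $Y(t')$ is $R(b)\bx^\delta+\cdots$. By $(*)$, every approximation of precision greater than $\delta$ has greater degree than $Y(t')$. Hence $Y(t')$ has precision exactly $\delta$ and is best.

\medskip
$\bullet$ \emph{For $b\neq0$, one has $R(b)\in\Char_\delta(\psi|x)$ if and only if $b\bx^r$ is the initial error of a conjugate $x$-perturbation.} This follows directly from the two parts of Lemma \ref{lift}. The value $b=0$ belongs to both sides of \eqref{wildchar}.

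\medskip
The same arguments, with $X$ in place of $Y$, describe $\Ess(x|\psi)$ and $\Char(x|\psi)$ through $\psi$-perturbations. We conclude by Theorem \ref{main} and \eqref{transport}.
\end{proof}

When $\psi$ has bounded denominators, the correspondence between exponents can be read from its support, even if $\xi$ has unbounded denominators. Let $|\cdot|_p$ be the $p$-adic absolute value of $\Q$, or the trivial one if $p=0$.

\begin{corollary}\label{explicit}
Let $\psi$ be a Newton-Puiseux series of order $\lambda$, with $\lambda_1\neq0$ and with essential exponents $\delta_1,\dots,\delta_d$. Then the essential exponents of $\xi$ are:
\[
\delta'_k=\max_{q\in\Supp(\psi)}\ |q_1|_p\,(\lambda+\delta_k-q),\qquad k\in\{1,\dots,d\}.
\]
\end{corollary}

\begin{proof}
Take $t=x_1^{1/n}$, so that $\varphi_X(r)=r/|n|_p$. The monomial of $\psi$ with exponent $q$, where $q_1\neq0$, has $\gamma_\mu=q-\lambda$ and $\pi_\mu=1/|nq_1|_p$. Now apply \eqref{phiinv}.
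\end{proof}

The next example shows that, when $p>0$, the initial and essential terms of $\psi$ alone do not determine the essential terms of $\xi$:

\begin{example}\label{needed}
Let $h=1$, $p\geq3$ and $\psi=x^p(1+\alpha x+x^\delta)$. Here $\alpha\in\K$, and $\delta>0$ is not an integer and has denominator prime to $p$. By Proposition \ref{compare}, the only essential term of $\psi$ is $x^\delta$, for every $\alpha$. By Corollary \ref{explicit}, the essential exponent of $\xi$ is $\delta/p$ if $\alpha=0$, and $\max(\delta/p,\,\delta-1)$ otherwise.

Take now $\delta=p/(p-1)$, $t=x^{1/(p-1)}$ and $r=1/(p-1)$. Then $R_{X,r}(b)=-b$ and $R_{Y,r}(b)=-b^p-\alpha b$. By \eqref{wildess}, the essential coefficients of $\xi$ are the roots of $c^p+\alpha c+1$. There are $p$ of them when $\alpha\neq0$.
\end{example}

\begin{example}
Consider the branch $x=t^p+t^{p+i}$, $\psi=t^p+t^{p+j}$, where $0<i<j$ are prime to $p$. Both of its projections are separable of degree $p$, so neither $\psi$ nor $\xi$ is a Newton-Puiseux series. We have:
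\[
\varphi_X(r)=\min(pr,\ r+i/p),\qquad \varphi_Y(r)=\min(pr,\ r+j/p).
\]
Their slopes change at $r_i=\frac{i}{p(p-1)}$ and $r_j=\frac{j}{p(p-1)}$ respectively. By Lemma \ref{lift}, the $p-1$ other conjugates of $t$ over $K_x$ have precision $r_i$. So the only characteristic exponent of $\psi$ is $\varphi_Y(r_i)=i/(p-1)$. Formula \eqref{wildchar} at $r_j$ shows that $\xi$ has the characteristic exponent $r_j+i/p$, with set of coefficients $\{ib: b^p+jb=0\}$.
\end{example}

\section{The special case of tame series in arbitrary codimension}\label{sec:tame}

In this section $s$ and $l$ are again arbitrary. Under a tameness assumption, which always holds for Newton-Puiseux series in characteristic zero, Theorem \ref{main} becomes a linear formula for terms read from the supports. We then compare it with the theorem of \cite{GGP17}.
\medskip

Let $\Lambda$ be the $s\times s$ matrix whose rows are the first $s$ coordinates of the $v(\psi_i)$. Let $\Lambda'$ be the analogous $l\times s$ matrix for $\zeta$. We call $(\psi,\zeta)$ {\bf tame} if its support lies in $\frac1n\Z^h$, for some $n$ such that $n\det(n\Lambda)\neq0$ in $\K$. The entries of $\Lambda^{-1}$ and $\Lambda'$ then define elements of $\K$.

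\begin{theorem}\label{tame}
A tame pair $(\psi,\zeta)$ has a unique inverse $(\xi,\omega)$. It consists of Newton-Puiseux series in $y,\bar x$, with a common denominator which is non-zero in $\K$. The essential terms of both pairs are therefore given by Proposition \ref{compare}. If those of $(\psi,\zeta)$ are $(c_k,c'_k)\,\bx^{\delta_k}$, for $k\in\{1,\dots,d\}$, then those of $(\xi,\omega)$ are:
\begin{equation}\label{tameformula}
\big(-\Lambda^{-1}c_k,\ \ c'_k-\Lambda'\Lambda^{-1}c_k\big)\,\bx^{\delta_k},\qquad k\in\{1,\dots,d\}.
\end{equation}
\end{theorem}

\begin{proof}
Take $t_i=x_i^{1/n}$, so that $C=n\Lambda'$. If $t'\sim t$ and $1-t''/t'=b\bx^r+\cdots$ with $r>0$, then Lemma \ref{linear} gives:
\begin{equation}\label{isometry}
1-\frac{X(t'')}{X(t')}=nb\,\bx^r+\cdots,\qquad 1-\frac{Y(t'')}{Y(t')}=n\Lambda b\,\bx^r+\cdots .
\end{equation}
As $n\Lambda$ is invertible over $\K$, the solution $u$ in \eqref{concrete} is unique.

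Suppose that $u/t$ has an exponent outside $\frac1n\Z^h$, and let $r$ be the least one. Define $u^-$ by deleting from $u/t$ the terms of order at least $r$, and multiplying the result by $t$. By \eqref{isometry}, $1-Y(u^-)/y$ has order $r$. But its support lies in $\frac1n\Z^h$, which is absurd. So $u$, $\xi$ and $\omega$ have support in $\frac1n\Z^h$. The index of $vK_y$ in this lattice is $n^{h-s}|\det(n\Lambda)|$, which proves the assertion about denominators.

By Proposition \ref{move}, every $\psi'\sim\psi$ in $\Omega^s$ is of the form $\sigma\psi=Y(\sigma t)$ for a displacement $\sigma$. Together with \eqref{isometry}, this shows that $(t',\zeta')\mapsto(Y(t'),\zeta')$ is a bijection from the $x$-perturbations to the approximations of $(\psi,\zeta)$. It preserves degree and precision, and it acts on the coefficients of initial errors by $(b,c)\mapsto(n\Lambda b,c)$.

In the same way, the $\psi$-perturbations correspond to the approximations of $(x,\zeta)$ relative to $\psi$, through $(b,c)\mapsto(nb,c)$. Formula \eqref{tameformula} now follows from Theorem \ref{main}, applied with $b=(n\Lambda)^{-1}c_k$ and $c=c'_k$, and from \eqref{transport}.
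\end{proof}

For a single series, let us write the result in the variables $y,x_2,\dots,x_h$, with the conventions of \cite{GGP17}:

\begin{corollary}\label{nodom}
Let $p=0$. Let $\psi$ be a Newton-Puiseux series with initial term $a\bx^\lambda$, where $\lambda_1\neq0$, and with essential sequence $(\lambda,e_1,\dots,e_d)$ relative to $\Z^h$. Set $\theta_k=(1+e_{k,1})/\lambda_1$. Then the essential sequence of $\xi(y,x_2,\dots,x_h)$ consists of its initial exponent followed by $e'_1,\dots,e'_d$, where:
\[
e'_{k,1}=\theta_k-1,\qquad e'_{k,j}=e_{k,j}-\theta_k\lambda_j\ \ (j\geq2),\qquad
[\xi]_{e'_k}=-\frac{a^{-\theta_k}}{\lambda_1}\,[\psi]_{e_k}.
\]
\end{corollary}

\begin{proof}
We have $\ini(\xi)=x_1$. By \eqref{tameformula}, the term of $\xi$ corresponding to $e_k$ is $-(a\lambda_1)^{-1}[\psi]_{e_k}\,x_1\bx^{e_k-\lambda}$. Substitute $x_1=(a^{-1}y\,x_2^{-\lambda_2}\cdots x_h^{-\lambda_h})^{1/\lambda_1}$ in it.
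\end{proof}

\begin{remark}
If $\psi$ is $x_1$-dominating, then $\lambda=(m_1/n_1,0,\dots,0)$, and the series $\xi$ constructed in \cite{GGP17} is of the form \eqref{concrete}. With $\tilde a=a^{1/m_1}$, Corollary \ref{nodom} gives back \cite[Theorem 5.20, Corollary 5.21]{GGP17}. In the latter statement the relation between exponents is printed as an equality of vectors. It should be read on the first coordinate only, the other ones being unchanged, as the series $x_1^2(1+x_2^{1/2})$ shows.
\end{remark}

\begin{example}
Let $p=0$. The series $\psi=x_1x_2+x_1^{1/2}x_2^2$ is not the product of a monomial and a unit in any ring $\K[[x_1^{1/n},x_2^{1/n}]]$. Choose an order such that $(1,1)<(1/2,2)$. Then $e_1=(1/2,2)$ and $\theta_1=3/2$, so that $e'_1=(1/2,1/2)$ and $[\xi]_{e'_1}=-1$. Solving directly gives indeed $\xi=yx_2^{-1}-y^{1/2}x_2^{1/2}+\cdots$.
\end{example}

For pairs which are not tame and have codimension at least two, we obtain only Theorem \ref{main}, in which errors are measured on a parameter. Our last example shows that, if they are measured on the coordinates instead, even the number of essential exponents may change:

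\begin{example}\label{codimtwo}
Let $p=3$, $h=1$, $\psi=x^3(1+x^{3/4})$ and $\zeta=x^3(1+x^{1/2})$. By Proposition \ref{compare}, $(\psi,\zeta)$ has the two essential exponents $1/2$ and $3/4$.

Here $y=x^3$. With $t=x^{1/4}$, the equation $Y(u)=y$ becomes $u^4(1+u)=t^4$. Thus $\xi=x(1-x^{1/4}+\cdots)$ and $\omega$ lie in $\K((x^{1/4}))$, which has degree $12$ over $K_y$.

If an approximation $(\xi',\omega')$ has precision greater than $1/4$, then $v(\xi')=1$ and $v(\xi'^3/y-1)=3/4$. Its degree is thus at least $12$, so it is not best unless it equals $(\xi,\omega)$. The approximation $(x,x^3)$ has precision $1/4$ and the least possible degree, namely $3$. Therefore $1/4$ is the only essential exponent of $(\xi,\omega)$.
\end{example}

\end{document}
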